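\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Td}{Td}
\def\C{\mathbb C}
\def\R{\mathbb R}
\def\cA{\mathcal A}
\def\cB{\mathcal B}
\def\cG{\mathcal G}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cS{\mathcal S}
\def\cY{\mathcal Y}
\def\bC{\mathbf C}
\def\tN{\widetilde N}
\def\tU{\widetilde U}
\def\tq{\widetilde q}
\def\hA{\widehat A}

\begin{document}

\title[An embedding proof of the higher twisted index theorem]
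{An embedding proof of the higher twisted index theorem for foliations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Benameur, Gorokhovsky and Leichtnam computed the pairing of the index of a projective leafwise Dirac operator with the twisted cohomology of the classifying space of the groupoid. We give a short proof of their formula, under the same hypotheses, which uses no superconnection, heat kernel or entire cyclic cocycle. After multiplication by the Bott bundle of a sphere, one linear homotopy of symbols pushes the index into an open set where the foliation is a vector bundle. There the gerbe can be cancelled, and the formula becomes the Atiyah--Singer theorem for an ordinary family.
\end{abstract}

\maketitle

\section*{Introduction}

The index theorem for families \cite{AS4} has been generalized in two directions. Connes replaced the fibration by a foliation and paired the index with cyclic cocycles \cite{Connes}. Mathai, Melrose and Singer kept the fibration and twisted the operators by a gerbe on the base \cite{MMS}, see also \cite{BG}. Benameur, Gorokhovsky and Leichtnam \cite{BGL} proved a theorem which combines the two, and the purpose of this paper is to simplify its proof.

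Let $\cG$ be a Hausdorff \'etale Lie groupoid acting freely, properly and cocompactly on a manifold $P$ along a submersion $\pi\colon P\to\cG^{(0)}$. The fibers of $\pi$ induce a foliation $F$ of the closed manifold $M=P/\cG$. Let $L$ be a gerbe on $\cG$, not necessarily torsion, and let $D$ be an invariant fiberwise Dirac operator on a transversally $L$-twisted Clifford module $E$. A twisted Dupont--Sullivan cocycle $c$ on $\cG$ gives a cyclic cocycle on the invariant smoothing operators, and hence a higher index $\ind_c(D^+)\in\C$. The main result of \cite{BGL} is the following.

\medskip
\noindent{\bf Theorem \ref{main}.} {\em For every even twisted cocycle $c$,
\[
\ind_c(D^+)=\big\langle\pi^*c,\ \hA(F)\Ch_L(E/\cS)\big\rangle .
\]}

The proof in \cite{BGL} puts a Bismut superconnection on each level of the nerve of $\cG$. It estimates the resulting entire cocycle on the noncompact fibers, truncates it to a periodic one, compares that with the original cocycle, and takes the short time limit of local index theory \cite{Bismut}. None of these steps occurs here. Our argument is as follows.

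\begin{enumerate}
\item Replace $M$ by $M\times S^n$ and twist $D$ by the Bott element. Both sides are multiplied by the same nonzero number.
\item The Bott element can be trivialized away from the graph of an embedding $M\subset\R^n$. A linear homotopy of symbols then moves the index into a tubular neighborhood $U$ of the graph. In $U$ the leaves are the fibers of a vector bundle $U\to N$.
\item For a class supported in $U$, the pairing with $c$ is an integral over $N$. Tensoring with the dual of $E|_N$ removes the gerbe and leaves an ordinary family on $U\to N$.
\end{enumerate}
The only index theorem we use is that of Atiyah and Singer for an untwisted family on the fibers of a vector bundle, which is a form of Bott periodicity. It is stated in Appendix \ref{app}. From \cite{BGL} we take only the constructions that are needed to state the theorem. They are recalled in Sections \ref{sec:forms} and \ref{sec:map}, together with two formal lemmas. The proof is in Sections \ref{sec:two} and \ref{sec:proof}.

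The geometry of step (2) is due to Connes and Skandalis \cite{CS}, following \cite{AS1}, and the idea of using it to compute pairings with cyclic cocycles in the untwisted case is due to Connes \cite[III.7]{Connes}. Carrillo Rouse and Wang extended the Connes--Skandalis theorem to gerbes \cite{CW}. Their equality holds in the $K$-theory of a $C^*$-algebra, with which our cocycles are not known to pair. Without a gerbe, Carrillo Rouse \cite{CR} dealt with this problem by means of a Schwartz algebra on the tangent groupoid and a modified $K$-group. For measured foliations, pairings with the topological index are also computed in \cite{AAS}. Other approaches to untwisted higher indices use superconnections \cite{GL} or deformation quantization \cite{PPT}.

What we add is that the embedding argument can be run directly on the twisted cocycles, without leaving the properly supported operators. Step (1) becomes an identity of differential forms, so it needs no product in cyclic cohomology. Step (3) follows from Stokes' formula, and needs no computation of a cyclic cohomology group.

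\tableofcontents

\section{Simplicial forms and projective families}\label{sec:forms}

We keep the above notation and set $X=\cG^{(0)}$ and $\cP=P\rtimes\cG=P\times_MP$. The bundle $F$ has even rank $2m$ and carries a metric. As in \cite{BGV}, characteristic forms contain no factors $2\pi i$, so that $\Ch=\tr e^{-\theta}$ for a connection of curvature $\theta$. The formal variables $u,u^*$ of \cite{BGL} record degrees. We shift $c$ to degree zero and set them equal to $1$. The twisting form is normalized by the Bianchi identity \eqref{bianchi}.

\subsection{The Dupont--Sullivan complex}
Let $\partial_i\colon\cG^{(k)}\to\cG^{(k-1)}$ be the faces of the nerve and $\delta_i\colon\Delta^{k-1}\to\Delta^k$ those of the simplex. A {\em simplicial form} on $\cG$ is a sequence of forms $\omega_k$ on $\Delta^k\times\cG^{(k)}$, of bounded degree, such that
\begin{equation}\label{DS}
\delta_i^*\omega_k=\partial_i^*\omega_{k-1}\quad\text{on }\Delta^{k-1}\times\cG^{(k)}.
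\end{equation}
A {\em simplicial current} is a simplicial form with coefficients in the orientation line of the unit space.

Let $\widetilde Y\to Y$ be a surjective local diffeomorphism, for instance $P\to M$, and let $\cY=\widetilde Y\times_Y\widetilde Y$. Forms on $Y$ pull back to simplicial forms on the groupoid $\cY$. To go back, choose a locally finite open cover $(Y_i)$ with sections $\eta_i\colon Y_i\to\widetilde Y$, and real functions $\rho_i$ with $\supp\rho_i\subset Y_i$ and $\sum\rho_i^2=1$. Given $y\in Y$, list the indices $i_0<\dots<i_j$ for which $y\in\supp\rho_i$, and put near $y$
\[
\rho^2=(\rho_{i_0}^2,\dots,\rho_{i_j}^2),\qquad \eta=(\eta_{i_0},\dots,\eta_{i_j}),\qquad
\rho^*\omega=(\rho^2,\eta)^*\omega_j .
\]
By \eqref{DS} an index can be dropped on any open set where its $\rho_i$ vanishes, so $\rho^*\omega$ is a global form on $Y$. The map $\rho^*$ commutes with $d$ and with products, and fixes the forms coming from $Y$. The next lemma is classical, compare \cite{Dupont} and \cite[\S9]{BT}. It applies equally to currents.

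\begin{lemma}\label{retract}
There is an operator $H$ on simplicial forms on $\cY$, local over $Y$, with $1-\rho^*=dH+Hd$. In particular, if $\omega$ is closed, the class $[\omega]\in H^*(Y)$ of $\rho^*\omega$ is independent of the choices.
\end{lemma}

\begin{proof}
Pull $\omega_{j+k+1}$ back to $[0,1]\times\Delta^k\times\cY^{(k)}$ by the locally defined map
\[
(v,t,y_0,\dots,y_k)\longmapsto\big(((1-v)\rho^2,vt),\ (\eta,y_0,\dots,y_k)\big).
\]
By \eqref{DS} these forms patch together, are compatible with the faces, and restrict to $\rho^*\omega$ at $v=0$ and to $\omega$ at $v=1$. Let $H\omega$ be their integral over $v$.
\end{proof}

\subsection{Twisted bundles and connections}\label{sub:twisted}
A transversally $L$-twisted bundle $E$ consists of vector bundles on the sets $\pi^{-1}(X_\alpha)$, for an open cover $(X_\alpha)$ of $X$. They are identified on overlaps, and along the arrows of $\cG$, after tensoring with line bundles pulled back from the base. These line bundles, with their associative product, form the gerbe $L$, and the identifications compose according to that product.

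Fix connections on $L$ and $E$. The pull-back of $E$ to $\Delta^k\times\cP^{(k)}$ receives a connection $\nabla_i$ from each vertex, and one sets $\nabla^E=d_t+\sum t_i\nabla_i$. Let $\theta^E$ be the sum of its curvature and of the {\em curving}, a locally defined $2$-form on the base $\Delta^k\times\cG^{(k)}$ \cite[\S\S3.3, 4.1]{BGL}. We need only two features of this construction.
\begin{itemize}
\item[(a)] Under the identifications on overlaps and on faces, $\nabla^E$ is tensored with a connection on a line bundle from the base, and the curving changes so that $\theta^E$ is preserved.
\item[(b)] The curving has no term in $dt_i\,dt_j$. Hence neither has $\theta^E$.
\end{itemize}
The differential of the curving is the simplicial $3$-form $\varOmega=\varOmega(L)$, and
\begin{equation}\label{bianchi}
[\nabla^E,\theta^E]=\pi^*\varOmega .
\end{equation}
A {\em twisted cocycle} is a simplicial current $c$ on $\cG$ with $dc=\varOmega\wedge c$. It is {\em even} if its degrees as a form have the parity of $\dim X$.

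Let $E=E^+\oplus E^-$ be a twisted Clifford module with a Clifford connection. Subtracting from $\theta^E$ the Clifford action of the curvature of $F$ gives the twisting curvature $\theta^{E/\cS}$. The form $\Ch_L(E/\cS)=\str_{E/\cS}\exp(-\theta^{E/\cS})$ is killed by $d+\pi^*\varOmega$. (If $F$ is not oriented, it has coefficients in the orientation line of $F$.) Therefore
\[
\alpha_c=\hA(F)\wedge\Ch_L(E/\cS)\wedge\pi^*c
\]
is a closed simplicial current on $\cP$. The right hand side of the theorem is
\begin{equation}\label{rhs}
\big\langle\pi^*c,\ \hA(F)\Ch_L(E/\cS)\big\rangle=(2\pi i)^{-m}\int_M[\alpha_c].
\end{equation}
In \cite{BGL} the class $[\alpha_c]$ is computed with another homotopy inverse to the pull-back from $M$, which gives the same result.

\subsection{The analytic index}
Tensoring with a line bundle from the base does not affect fiberwise operators. Hence the fiberwise pseudodifferential calculus makes sense on $E$, and $\cG$ acts on it. Let $\Psi$ be the algebra of invariant, properly supported smoothing families.

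Let $T$ be an odd, invariant, properly supported elliptic family of order zero. Choose an invariant, properly supported parametrix $R$ of $T^+$, and put $S_0=1-RT^+$, $S_1=1-T^+R$. The idempotents
\[
e_T=\begin{pmatrix}S_0^2&S_0(1+S_0)R\\ S_1T^+&1-S_1^2\end{pmatrix},\qquad
Q=\begin{pmatrix}0&0\\0&1\end{pmatrix}
\]
differ by an element of $\Psi$ and define $\ind T^+=[e_T]-[Q]\in K_0(\Psi)$. Explicitly, conjugating $e_T\oplus(1-Q)$ by $\left(\begin{smallmatrix}Q&1-Q\\1-Q&Q\end{smallmatrix}\right)$ gives an idempotent congruent to $1\oplus0$ modulo $M_2(\Psi)$. To define $\ind D^+$, one takes $T$ with the same symbol $\sigma_D$ as $D$ on the unit cosphere bundle. Note that $\sigma_D^2=1$.

\section{The twisted Connes map}\label{sec:map}

\subsection{The character of a connection}
For an algebra $A$ with unitalization $A^+$, put $C_0(A)=A$ and $C_l(A)=A^+\otimes A^{\otimes l}$ for $l>0$. A class $x\in K_0(A)$ has a Chern character $\Ch x$. It is a cycle in $(\prod_lC_l(A),b+B)$, defined up to a boundary \cite{Loday}.

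Let $\cA$ be the $\cG$-sheaf on $X$ of smoothing families on $E$ whose kernels have support proper over the base. We pull it back to $\cG^{(k)}$ by $(\gamma_1,\dots,\gamma_k)\mapsto r(\gamma_1)$. Fix an invariant horizontal distribution on $P$. Differentiation by $\nabla^E$ along horizontal lifts is a connection $\nabla$, over $\Delta^k\times\cG^{(k)}$, on the fiberwise sections of $E$. Let $\theta$ be its curvature plus the curving, a $2$-form with values in fiberwise differential operators. Writing $\nabla a=[\nabla,a]$, we have $\nabla^2a=[\theta,a]$ and $\nabla\theta=\varOmega$. Following \cite{Gorokhovsky,MS,Angel}, define a form on $\Delta^k\times\cG^{(k)}$ by
\[
J(a_0\otimes\dots\otimes a_l)=\int_{\Delta^l}\Tr\big(a_0e^{-\sigma_0\theta}(\nabla a_1)e^{-\sigma_1\theta}\cdots(\nabla a_l)e^{-\sigma_l\theta}\big)\,d\sigma .
\]
The exponentials are finite sums. By (a), $J$ is compatible with the faces. By (b), each factor $\theta$ or $\nabla a_j$ contains a covector from $X$. So $J$ vanishes for $l>\dim X$ and has degree at most $2\dim X$.

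We have the identity \cite[\S5]{MS}
\begin{equation}\label{JLO}
(d+\varOmega)J=J(b+B).
\end{equation}
Indeed, apply $\nabla$ under the trace. The factor $a_0$ contributes $JB$, and the exponentials contribute $-\varOmega J$. The factors $\nabla a_j$ contribute $Jb$, because $\int_0^ve^{-\sigma\theta}[\theta,a]e^{-(v-\sigma)\theta}d\sigma=[a,e^{-v\theta}]$.

Suppose that $E$ is tensored with an ordinary or twisted bundle $W$ from the base, with curvature $\theta^W$ (curving included). Then $\nabla(a\otimes1)=\nabla a\otimes1$, and $\theta$ becomes the sum of the commuting terms $\theta\otimes1$ and $1\otimes\theta^W$. Hence, for every chain $z$,
\begin{equation}\label{tensor}
J(z\otimes1_W)=J(z)\wedge\tr e^{-\theta^W}.
\end{equation}

\subsection{The higher index}
Put $\bC_k=\prod_l\Gamma_c(\cG^{(k)};C_l(\cA))$, the tensor products being taken stalkwise over $\C$. Summation over the fibers of the face maps gives a differential $\partial=\sum(-1)^i\partial_{i*}$ which commutes with $b+B$. We take $(-1)^k(b+B-\partial)$ as the total differential on $\bC_k$. Thus a {\em cycle} is a sequence $z=(z_k)_{k\ge0}$ with
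\[
\partial z_{k+1}+(b+B)z_k=0.
\]
A {\em cochain} is a linear form with finitely many nonzero components $(k,l)$. It is {\em invariant} if it is concentrated on $\bC_0$ and kills $\partial\bC_1$.

Let $f$ be a family of sheaf maps from the $C_l(\cA)$ to smooth currents on the $\Delta^k\times\cG^{(k)}$, compatible with the faces, of bounded degree, and zero for large $l$. It defines a cochain, and Stokes' formula on $\Delta^k$ applies:
\begin{equation}\label{stokes}
\langle f,z\rangle=\sum_k\int_{\Delta^k\times\cG^{(k)}}f(z_k),\qquad\quad
\langle df,z\rangle=\langle f,\partial z\rangle .
\end{equation}
For $f=J\wedge c$ we have $df=f(b+B)$ by \eqref{JLO}, so $\Phi(c)=\langle J\wedge c,\cdot\rangle$ is a cocycle. This is the twisted Connes map of \cite{BGL}. It is transferred to $\Psi$ in two steps.

First one applies the chain map of Brylinski--Nistor and Crainic \cite{BN,Crainic}, localized at the units. It takes cochains on $\bC$ to periodic cyclic cochains on the convolution algebra $\cA\rtimes\cG=\Gamma_c(\cG;\cA)$. All that we use about it is that it extends the map $\lambda\mapsto\lambda\circ\mu$ on invariant cochains, where
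\[
\mu(f_0\otimes\dots\otimes f_l)=\sum_{\gamma_0\cdots\gamma_l\in X}
f_0(\gamma_0)\otimes\gamma_0f_1(\gamma_1)\otimes\dots\otimes\gamma_0\cdots\gamma_{l-1}f_l(\gamma_l)
\]
and $\mu(1\otimes z)=1\otimes\mu(z)$. Modulo $\partial\bC_1$, the map $\mu$ commutes with the Hochschild faces and with cyclic permutations, hence with $b+B$.

The second step uses a cut-off function, and we allow a little more freedom than usual. Let $U\subset M$ be open, with preimage $\tU\subset P$. A {\em cut-off over $U$} is a sequence $\phi=(\phi_i)$ of real smooth functions on $\tU$ with
\[
\sum_{i,\gamma}(\phi_i^\gamma)^2=1,\qquad\text{where }\phi_i^\gamma(p)=\phi_i(p\gamma),
\]
such that above each compact subset of $U$ all the $\phi_i$ have compact support and almost all vanish. Let $\Psi|_U\subset\Psi$ consist of the operators whose kernel is supported above a compact subset of $U\times U$. Then
\[
I_\phi(A)_{ij}(\gamma)=\phi_iA\phi_j^\gamma
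\]
is a homomorphism from $\Psi|_U$ to finite matrices over $\cA\rtimes\cG$. Set $\mu_\phi=\mu\circ\tr\circ I_\phi$. Explicitly, with $\gamma_1,\dots,\gamma_l$ running over the arrows with a given range,
\begin{equation}\label{muphi}
\mu_\phi(A_0\otimes\dots\otimes A_l)=\sum_{i_0,\dots,i_l}\ \sum_{\gamma_1,\dots,\gamma_l}
\phi_{i_0}A_0\phi_{i_1}^{\gamma_1}\otimes\phi_{i_1}^{\gamma_1}A_1\phi_{i_2}^{\gamma_2}\otimes\dots\otimes\phi_{i_l}^{\gamma_l}A_l\phi_{i_0}.
\end{equation}

\begin{definition}[{\cite[\S5.2]{BGL}}]
Take a cut-off $\phi$ over $M$ consisting of one function. Transfer $\Phi(c)$ to $\cA\rtimes\cG$ and pull it back by $I_\phi$. Pairing with the Chern character gives $\tau_c\colon K_0(\Psi)\to\C$, and $\ind_c(D^+)=\tau_c(\ind D^+)$.
\end{definition}

\begin{lemma}\label{cycle}\
\begin{enumerate}
\item Let $x\in K_0(\Psi|_U)$ and let $\phi$ be any cut-off over $U$. There is a cycle $z$ with $z_0=\mu_\phi(\Ch x)$, and $\tau_c(x)=\langle J\wedge c,z\rangle$ for every such cycle.
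\item The number $\tau_c(\ind T^+)$ depends only on the smooth homotopy class of the elliptic symbol of $T$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Given two cut-offs $\phi^1,\phi^2$ over $U$, the formula $(A_{\nu\nu'})\mapsto\big(\phi^\nu_iA_{\nu\nu'}(\phi^{\nu'}_j)^\gamma\big)$ defines a homomorphism on $M_2(\Psi|_U)$. Its restrictions to the two diagonal corners are $I_{\phi^1}$ and $I_{\phi^2}$. So these agree on $K_0$, and we may compute $\tau_c(x)$ with $\phi$.

Choose $h\in C_c^\infty(P)$ with $\sum_\gamma h^\gamma=1$, and let it act on chains by multiplying the last tensor factor. Put
\[
(Kz)(\gamma_0,\dots,\gamma_k)=h\cdot\gamma_0z(\gamma_1,\dots,\gamma_k).
\]
Since the action is proper, $K$ maps $\bC_k$ to $\bC_{k+1}$. For $k>0$ we have $\partial_{0*}K=1$ and $\partial_{i+1\,*}K=K\partial_{i*}$, so $\partial K+K\partial=1$ on $\bC_k$.

It follows that the top component $\Phi_k$ of a cocycle equals $\Phi_kK\partial$ if $k>0$, and can be removed by subtracting a coboundary. By induction $\Phi(c)$ is cohomologous to the invariant cochain $\lambda=\sum_k\Phi(c)_k\circ(-K(b+B))^k$. Hence $\tau_c(x)=\lambda(z_0)$, and this equals $\langle J\wedge c,z\rangle$ for any cycle $z$ starting with $z_0$. Since $(b+B)z_0\in\partial\bC_1$, the sequence $z_k=(-K(b+B))^kz_0$ is such a cycle.

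(2) By these formulas, the cocycle $\lambda\circ\mu_\phi$ on $\Psi$ is a finite sum of integrals, over compact sets, of products of kernels and their derivatives. So it is continuous on kernels supported in any fixed $\cG$-compact set. A smooth path of elliptic symbols lifts to smooth paths of operators and parametrices with supports in such a set, and with any prescribed end points. This gives a smooth path of idempotents $e$. The pairing is constant along it, since $\dot e=[[\dot e,e],e]$ and inner derivations act trivially on cyclic homology.
\end{proof}

\section{Two computations of the pairing}\label{sec:two}

If $V=V^+\oplus V^-$ is an ordinary Hermitian bundle with connection on $M$, we write $D_V$ for the Dirac operator of $E\otimes V$ with the total grading, and $\Ch V=\Ch V^+-\Ch V^-$.

\subsection{Products with a sphere}
Let $n>0$ be even. The groupoid $\cG\times S^n$, with unit space $X\times S^n$, acts on $P\times S^n$. The quotient is $M\times S^n$, foliated by the leaves of the slices $M\times\{y\}$. We pull back $L$, $c$, $E$, $D$ and all the connections without changing the notation.

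\begin{lemma}\label{product}
Let $V$ be a graded bundle on $S^n$ with $V^-$ trivial. Then the operator $D_V$ on $M\times S^n$ satisfies
\[
\ind_c(D_V^+)=\ind_c(D^+)\int_{S^n}\Ch V .
\]
\end{lemma}

\begin{proof}
Consider the homomorphisms $\jmath_\pm(A)=A\otimes1_{V^\pm}$, and use a cut-off pulled back from $P$. Since $S^n$ is compact, $\jmath_\pm$ maps the complex $\bC$ of $\cG$ to that of $\cG\times S^n$. It commutes with $\partial$, $b+B$ and $\mu_\phi$. Lemma \ref{cycle}, formula \eqref{tensor} and Fubini's theorem give
\[
\tau_c(\jmath_{\pm*}x)=\tau_c(x)\int_{S^n}\Ch V^\pm,\qquad x\in K_0(\Psi).
\]
Now $\ind D_V^+=\jmath_{+*}\ind D^++\jmath_{-*}\ind D^-$ and $\int_{S^n}\Ch V^-=0$.
\end{proof}

\subsection{Classes supported in a tube}\label{sub:tube}

\begin{definition}
A {\em tube} is an open set $U\subset M$ with the structure of a vector bundle $q\colon U\to N$ whose fibers are open subsets of leaves. We regard $N$ as the zero section.
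\end{definition}

Let $\tN\subset\tU$ be the preimages in $P$, and $\cN=\tN\rtimes\cG=\tN\times_N\tN$. Since $N$ is a transversal, $\kappa=\pi|_{\tN}$ is a local diffeomorphism to $X$. We use it to pull $L$ and $c$ back to $\cN$.

Each fiber of $\pi$ is a covering space of a union of leaves, because the lifts of a small plaque are the translates of any one lift. So the rays in the fibers of $q$ lift uniquely from every point of $\tN$. This identifies $\tU$ equivariantly with $\tN\times_NU$, and the projection $\tq\colon\tU\to\tN$ satisfies $\pi=\kappa\circ\tq$. Thus $E|_{\tU}$ is a transversally twisted bundle for $\cN$ acting on $\tq\colon\tU\to\tN$, and the constructions of $J$, $\bC$ and $\mu_\phi$ apply to it.

Let $\cB$ be the analogue of $\cA$ for $\tq$. Being $\cN$-equivariant, it is the pull-back of a sheaf on $N$, also denoted by $\cB$. Put $\Psi_q=\Gamma_c(N;\cB)$. Extending kernels by zero from the open set $\tU\times_{\tN}\tU$ to $P\times_XP$ gives a homomorphism $\iota\colon\Psi_q\to\Psi|_U$.

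Choose data $(N_i,\eta_i,\rho_i)$ for $\tN\to N$ as in Lemma \ref{retract}, with each $\supp\rho_i$ compact and each $\kappa\circ\eta_i$ injective.

\begin{proposition}\label{tube}
For $x\in K_0(\Psi_q)$ we have
\[
\tau_c(\iota_*x)=\int_N\rho^*\big(J(\Ch x)\wedge c\big).
\]
\end{proposition}

\begin{proof}
Let $\psi_i$ be the function on $\tN$ which equals $\rho_i$ on $\eta_i(N_i)$ and is zero elsewhere. Then $\phi_i=\psi_i\circ\tq$ is a cut-off over $U$, both for $\cG$ and for $\cN$. The construction in Lemma \ref{cycle}, applied to $\cN$ with $h=\sum\phi_i^2$, gives a cycle $z$ for $\cN$ with $z_0=\mu_\phi(\Ch x)$.

Extension by zero and summation over the fibers of $\cN^{(k)}\to\cG^{(k)}$ turn $z$ into a cycle $\kappa_*z$ for $\cG$. We claim that $\kappa_*z_0=\mu_\phi(\Ch\iota_*x)$. Indeed, on a fiber of $\pi$, each operator $A_j=\iota(a_j)$ in \eqref{muphi} is a sum of blocks indexed by fibers of $\tq$. Each $\phi_i^\gamma$ is supported on at most one of these fibers, since $\kappa\circ\eta_i$ is injective. So a nonzero term uses the same block in every factor, and these terms add up to $\kappa_*z_0$. Extension by zero commutes with $\nabla$, $\theta$ and $\Tr$. Lemma \ref{cycle} therefore gives
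\[
\tau_c(\iota_*x)=\langle f,z\rangle,\qquad\text{where } f=J\wedge c\text{ on }\cN .
\]

We may view $f$ as a map of sheaves on $N$, from chains of $\cB$ to simplicial currents. By Lemma \ref{retract}, $f-\rho^*f=d(Hf)+(Hf)(b+B)$. By \eqref{stokes},
\[
\langle f-\rho^*f,z\rangle=\langle Hf,(\partial+b+B)z\rangle=0 .
\]
The values of $\rho^*f$ contain no $dt$, so only $k=0$ contributes to $\langle\rho^*f,z\rangle$. Thus $\langle f,z\rangle=\int_N\rho^*f(\bar z_0)$, where $\bar z_0$ is the sum of $z_0$ over the fibers of $\tN\to N$.

By \eqref{muphi}, $\bar z_0$ is obtained from $\Ch x$ by the substitution
\[
a_0\otimes\dots\otimes a_l\longmapsto\sum\rho_{i_0}a_0\rho_{i_1}\otimes\rho_{i_1}a_1\rho_{i_2}\otimes\dots\otimes\rho_{i_l}a_l\rho_{i_0}.
\]
So it is the Chern character of the image of $x$ under the homomorphism $a\mapsto(\rho_ia\rho_j)_{ij}$. This homomorphism induces the identity on $K_0(\Psi_q)$, by the corner argument in Lemma \ref{cycle}. As $\int_N\rho^*f$ is a cocycle on $\Psi_q$, we may replace $\bar z_0$ by $\Ch x$.
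\end{proof}

\section{The higher twisted index formula}\label{sec:proof}

\subsection{Coefficients supported in a tube}

\begin{proposition}\label{local}
Let $U\subset M$ be a tube and $V$ a graded Hermitian bundle on $M$. Suppose that $V$ has an odd self-adjoint endomorphism $\beta$ which is invertible outside a compact subset of $U$. Then
\[
\ind_c(D_V^+)=(2\pi i)^{-m}\int_M[\alpha_c]\wedge\Ch V .
\]
\end{proposition}

\begin{proof}
{\em Moving the index into $U$.} Let $\varepsilon$ be the grading of $E$. Choose $\chi\in C_c^\infty(U,[0,1])$ equal to $1$ wherever $\beta$ is not invertible. For $0\le v\le1$ the odd symbol
\[
(1-v+v\chi)\,\sigma_D\otimes1+v\,\varepsilon\otimes\beta
\]
has square $(1-v+v\chi)^2+v^2\beta^2>0$, so it is elliptic. At $v=0$ it is the symbol of $D_V$. At $v=1$ it is the symbol of
\[
T=A+\varepsilon\otimes\beta,
\]
where $A$ is an odd family of order zero on $U\to N$, with compactly supported kernel and symbol $\chi\sigma_D\otimes1$, extended by zero. By Lemma \ref{cycle}, $\ind_c(D_V^+)=\tau_c(\ind T^+)$.

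The inverse symbol is a bundle map outside $\supp\chi$. So it too can be quantized by the sum of a bundle map and a compactly supported family on $U\to N$. The errors are then compactly supported families of order $-1$ on $U\to N$. Summing the Neumann series asymptotically among such families gives a parametrix with $e_T-Q\in\iota(\Psi_q)$. Thus $\ind T^+=\iota_*x$, where $x\in K_0(\Psi_q)$ is the index of $T^+$ as a family on $U\to N$. By Proposition \ref{tube},
\begin{equation}\label{reduced}
\ind_c(D_V^+)=\int_N\rho^*\big(J(\Ch x)\wedge c\big).
\end{equation}

{\em Cancelling the gerbe.} We may discard the components of $M$ on which $E=0$. Let $W$ be the dual of $E|_{\tN}$, ungraded, with the connection dual to $\nabla^E$. Its Chern form is
\[
w=\tr\exp(\theta^E|_{\cN}).
\]
By (b), $w$ is the rank of $E$ plus a nilpotent form, so it is invertible. By \eqref{bianchi}, $dw=\varOmega\wedge w$. Hence $w^{-1}c$ is closed.

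Put $E_0=E\otimes\tq^*W$. Since $\pi=\kappa\circ\tq$, the line bundles of Subsection \ref{sub:twisted} cancel in this product, together with their connections and the curvings. So $E_0$ descends to an ordinary Clifford module on $U$, and $T\otimes1_W$ is an ordinary family on $U\to N$ with index $x\otimes1_W$.

Pull $(N_i,\eta_i,\rho_i)$ back to $U$, so that $\rho^*\tq^*=q^*\rho^*$. The simplicial connection on $E_0$ is compatible with the faces. Its pull-backs by the local maps $(\rho^2,\eta)$ therefore patch to an ordinary Clifford connection on $U$. Let $J_0$ be the character of the resulting connection on $E_0\otimes V$. Connections, curvatures and traces commute with a change of base, so \eqref{tensor} gives
\[
J_0\big(\Ch(x\otimes1_W)\big)=\rho^*\big(J(\Ch x)\wedge w\big).
\]
In the same way $\Ch(E_0/\cS)=\rho^*\Ch_L(E/\cS)\wedge q^*\rho^*w$.

{\em Applying the families theorem.} Insert $w\,w^{-1}$ in \eqref{reduced}. Since $\rho^*(w^{-1}c)$ is closed, Theorem \ref{AS} yields
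\begin{align*}
\ind_c(D_V^+)&=\int_NJ_0\big(\Ch(x\otimes1_W)\big)\wedge\rho^*(w^{-1}c)\\
&=(2\pi i)^{-m}\int_U\hA(F)\,\Ch(E_0/\cS)\,\Ch(V,\beta)\wedge q^*\rho^*(w^{-1}c)\\
&=(2\pi i)^{-m}\int_U\rho^*\alpha_c\wedge\Ch(V,\beta).
\end{align*}
By Lemma \ref{retract}, $\rho^*\alpha_c$ represents $[\alpha_c]|_U$. The image of $\Ch(V,\beta)\in H_c^*(U)$ in $H^*(M)$ is $\Ch V$, and the proposition follows.
\end{proof}

\subsection{Proof of the higher index theorem}
The following construction is that of Connes and Skandalis \cite{CS}.

\begin{lemma}\label{bott}
For some even $n>0$ there are a tube $U\subset M\times S^n$ and a graded Hermitian bundle $V$ on $S^n$ with the following properties. The bundle $V^-$ is trivial, $\int_{S^n}\Ch V\ne0$, and the pull-back of $V$ to $M\times S^n$ has an odd self-adjoint endomorphism which is invertible outside a compact subset of $U$.
\end{lemma}

\begin{proof}
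Choose an embedding $j$ of $M$ into the open unit ball of $\R^n$, with $n$ even, and write $S^n=\R^n\cup\{\infty\}$. Let $F^\perp$ be the orthogonal complement of $dj(F)$ in $M\times\R^n$. Using the leafwise exponential map, define
\[
F\oplus F^\perp\longrightarrow M\times\R^n,\qquad(x,\xi,v)\longmapsto(\exp_x\xi,\ j(x)+v).
\]
This map identifies the zero section with the graph of $j$. Its derivative there is $(\dot x,\xi,v)\mapsto(\dot x+\xi,\,dj(\dot x)+v)$. A vector in the kernel has $v=dj(\xi)$, and is therefore zero. The dimensions agree and $M$ is compact, so for small $\epsilon$ the set $\{|\xi|<\epsilon,\ |v|<\epsilon\}$ is mapped diffeomorphically onto a neighborhood $U$ of the graph. When $(x,v)$ is fixed and $\xi$ varies, the image fills an open subset of a leaf. After a radial rescaling of $\xi$, this makes $U$ a tube over $N=\{(x,v)\in F^\perp:|v|<\epsilon\}$.

Let $\Sigma=\Sigma^+\oplus\Sigma^-$ be the spinor module of $\R^n$, with odd self-adjoint multiplication $\cl(y)$ satisfying $\cl(y)^2=|y|^2$. Let $V^-=S^n\times\Sigma^-$. Let $V^+$ be obtained by gluing $\Sigma^+$ on $\R^n$ to $\Sigma^-$ near $\infty$ by $\cl(y/|y|)$. Then $[V^+]-[V^-]$ is the Bott generator \cite{ABS}, so $\int_{S^n}\Ch V\neq0$. Take $\vartheta\in C_c^\infty(\R^n,[0,1])$ equal to $1$ on the unit ball, and put
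\[
g(x,y)=\vartheta(y)\,(y-j(x))+(1-\vartheta(y))\,y/|y|.
\]
For $|y|\ge1$ we have $\langle g(x,y),y\rangle>0$, so $g$ vanishes only on the graph of $j$. By the definition of $V^+$, the endomorphism $\beta=\cl(g)$ extends invertibly across $M\times\{\infty\}$.
\end{proof}

\begin{theorem}[Benameur--Gorokhovsky--Leichtnam]\label{main}
For every even twisted cocycle $c$ on $\cG$,
\[
\ind_c(D^+)=\big\langle\pi^*c,\ \hA(F)\Ch_L(E/\cS)\big\rangle .
\]
\end{theorem}

\begin{proof}
Take $V$ as in Lemma \ref{bott}. By Lemma \ref{product}, and by Proposition \ref{local} applied to $M\times S^n$,
\[
\ind_c(D^+)\int_{S^n}\Ch V=\ind_c(D_V^+)=(2\pi i)^{-m}\int_M[\alpha_c]\ \int_{S^n}\Ch V .
\]
Divide by $\int_{S^n}\Ch V$ and compare with \eqref{rhs}.
\end{proof}

\appendix

\section{Review of the index theorem for ordinary families}\label{app}

No groupoid or gerbe appears in this appendix. Let $Z\to Y$ be a fibration of closed manifolds with even dimensional fibers. The theorem of Atiyah and Singer \cite[Theorems 3.1 and 5.1]{AS4} says that the index bundle of an elliptic family with symbol class $\varsigma\in K_c(T(Z|Y))$ has Chern character
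\begin{equation}\label{ASformula}
\int_{T(Z|Y)/Y}\ch(\varsigma)\,\Td(T(Z|Y)\otimes\C)\ \in H^*(Y).
\end{equation}
For the symbol of a Clifford module $E_0$, integration of this integrand over the tangent spaces gives $\hA\,\ch(E_0/\cS)$, as usual \cite{AS3,BGV}. Our normalization multiplies classes of degree $2j$ by $(2\pi i)^j$. We used the theorem in the following compactly supported form.

\begin{theorem}[Atiyah--Singer]\label{AS}
Let $U\to N$ be a vector bundle of rank $2m$, with a metric on its vertical tangent bundle $F$. Let $E_0$ be a Clifford module for $F$, with grading $\varepsilon$ and Dirac symbol $\sigma_D$. Let $\beta$ be an odd self-adjoint endomorphism of a graded bundle $V$ on $U$, and let $\chi\in C_c^\infty(U,[0,1])$ equal $1$ where $\beta$ is not invertible. Let $T$ be the sum of $\varepsilon\otimes\beta$ and an odd compactly supported family of order zero with symbol $\chi\sigma_D\otimes1$. If $J_0$ is the character of a connection on $E_0\otimes V$, then in $H_c^*(N)$
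\[
\big[J_0(\Ch\ind T^+)\big]=(2\pi i)^{-m}\int_{U/N}\hA(F)\,\Ch(E_0/\cS)\,\Ch(V,\beta),
\]
where $\Ch(V,\beta)\in H_c^*(U)$ is the Chern character of $[V,\beta]\in K_c(U)$.
\end{theorem}

\begin{proof}
Choose a compact submanifold with boundary $N_0\subset N$ such that all supports lie above its interior, and let $Y$ be its double. The second copy of $N_0$ is a retract of $Y$, so $H_c^*(\operatorname{int}N_0)\to H^*(Y)$ is injective. It is thus enough to prove the formula in $H^*(Y)$.

Double the bundle $U|_{N_0}$ and compactify its fibers to spheres, obtaining $Z\to Y$. Add to the source and target of $T^+$ a bundle which makes the target trivial, and let $T^+$ be the identity on it. Outside a compact set $T^+$ then trivializes the source, so it extends by the identity to $Z$. Extend the connection and the horizontal distribution from a neighborhood of the supports. The kernel $e_T-Q$, the form $J_0(\Ch\ind T^+)$ and the symbol class $[\sigma_D]\cdot[V,\beta]$ are all simply extended by zero. By \eqref{ASformula}, the right hand side of our formula is the Chern character of the index bundle on $Y$.

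As in the definition of that bundle \cite[\S2]{AS4}, $\ind T^+$ is a difference of two finite rank smoothing projections whose ranges represent it. Let $e$ be one of them. By \eqref{JLO} on $Y\times[0,1]$, the class of $J_0(\Ch e)$ does not change if $\nabla$ is replaced by $\nabla+(2e-1)[\nabla,e]$, which commutes with $e$. For that connection $J_0(\Ch e)=\Tr(e\exp(-\theta))$ is the Chern--Weil form of the range of $e$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Angel} E. Angel, {\em Cyclic cocycles on twisted convolution algebras}, arXiv:1103.0578.

\bibitem{AAS} P. Antonini, S. Azzali and G. Skandalis, {\em Unbounded traces, Connes' index theorem for measured foliations, and the Godbillon--Vey invariant in $KK$-theory}, arXiv:2611.24679.

\bibitem{ABS} M. F. Atiyah, R. Bott and A. Shapiro, {\em Clifford modules}, Topology 3 (1964), suppl. 1, 3--38.

\bibitem{AS1} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators I}, Ann. of Math. 87 (1968), 484--530.

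\bibitem{AS3} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators III}, Ann. of Math. 87 (1968), 546--604.

\bibitem{AS4} M. F. Atiyah and I. M. Singer, {\em The index of elliptic operators IV}, Ann. of Math. 93 (1971), 119--138.

\bibitem{BG} M.-T. Benameur and A. Gorokhovsky, {\em Local index theorem for projective families}, in Perspectives on Noncommutative Geometry, Fields Inst. Commun. 61, Amer. Math. Soc., 2011.

\bibitem{BGL} M.-T. Benameur, A. Gorokhovsky and E. Leichtnam, {\em The higher twisted index theorem for foliations}, arXiv:1607.04248.

\bibitem{BGV} N. Berline, E. Getzler and M. Vergne, {\em Heat Kernels and Dirac Operators}, Springer, 1992.

\bibitem{Bismut} J.-M. Bismut, {\em The Atiyah--Singer index theorem for families of Dirac operators: two heat equation proofs}, Invent. Math. 83 (1986), 91--151.

\bibitem{BT} R. Bott and L. W. Tu, {\em Differential Forms in Algebraic Topology}, Springer, 1982.

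\bibitem{BN} J.-L. Brylinski and V. Nistor, {\em Cyclic cohomology of \'etale groupoids}, $K$-Theory 8 (1994), 341--365.

\bibitem{CR} P. Carrillo Rouse, {\em Compactly supported analytic indices for Lie groupoids}, arXiv:0803.2060.

\bibitem{CW} P. Carrillo Rouse and B.-L. Wang, {\em Twisted longitudinal index theorem for foliations and wrong way functoriality}, arXiv:1005.3842.

\bibitem{Connes} A. Connes, {\em Noncommutative Geometry}, Academic Press, 1994.

\bibitem{CS} A. Connes and G. Skandalis, {\em The longitudinal index theorem for foliations}, Publ. Res. Inst. Math. Sci. 20 (1984), 1139--1183.

\bibitem{Crainic} M. Crainic, {\em Cyclic cohomology of \'etale groupoids: the general case}, $K$-Theory 17 (1999), 319--362.

\bibitem{Dupont} J. L. Dupont, {\em Simplicial de Rham cohomology and characteristic classes of flat bundles}, Topology 15 (1976), 233--245.

\bibitem{Gorokhovsky} A. Gorokhovsky, {\em Characters of cycles, equivariant characteristic classes and Fredholm modules}, Comm. Math. Phys. 208 (1999), 1--23.

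\bibitem{GL} A. Gorokhovsky and J. Lott, {\em Local index theory over \'etale groupoids}, J. Reine Angew. Math. 560 (2003), 151--198.

\bibitem{Loday} J.-L. Loday, {\em Cyclic Homology}, Springer, 1992.

\bibitem{MMS} V. Mathai, R. B. Melrose and I. M. Singer, {\em The index of projective families of elliptic operators}, Geom. Topol. 9 (2005), 341--373.

\bibitem{MS} V. Mathai and D. Stevenson, {\em On a generalized Connes--Hochschild--Kostant--Rosenberg theorem}, Adv. Math. 200 (2006), 303--335.

\bibitem{PPT} M. J. Pflaum, H. Posthuma and X. Tang, {\em The localized longitudinal index theorem for Lie groupoids and the van Est map}, arXiv:1112.4857.

\end{thebibliography}

\end{document}
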